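\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{defi}{Definition}[section]
\newtheorem{tho}{Theorem}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\Pf}{\noindent{\bf Proof. }}
\newcommand{\fine}{\hfill$\Box$\par\medskip}

\title{\large\bf A short proof of the higher regularity of solutions\\
to the singular $p$-Laplacean parabolic system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract} - {\small We give a short proof of the theorem of
Crispo and Maremonti on the integrability, up to the boundary, of $u_t$ and
$D^2u$ for the singular $p$-Laplacean parabolic system. We recover their
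whole range of exponents, in every bounded $C^2$ domain, convex or not. The
time derivative is estimated by scaling. The second derivatives are estimated
by a Calder\'on--Zygmund inequality with an explicit constant, which we obtain
from the heat equation by integration by parts.}

\medskip
\noindent Keywords: singular $p$-Laplacean, parabolic system, global
regularity, Calder\'on--Zygmund inequality.

\section{Introduction}

We consider the initial boundary value problem
\begin{equation}\label{PF}
\begin{array}{rl}
u_t-\nabla\cdot(|\nabla u|^{p-2}\nabla u)=0&\mbox{ in }(0,T)\times\Om,\\
u=0&\mbox{ on }(0,T)\times\pa\Om,\\
u=u_\circ&\mbox{ on }\{0\}\times\Om,
\end{array}
\end{equation}
for an unknown with values in $\R^N$, $N\ge1$. Throughout,
$\Om\subset\R^n$, $n\ge2$, is a bounded domain of class $C^2$,
$\frac{2n}{n+2}<p<2$, and $u_\circ\in L^2(\Om)$.

The chief result of Crispo and Maremonti \cite{CM} is that, in an explicit
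range of exponents, $u_t\in L^\infty(\ve,T;L^q(\Om))$ and
$u\in L^\infty(\ve,T;W^{2,\widehat q}(\Om))$. Their proof builds the solution
by a Galerkin scheme, through two regularized parabolic systems. It then
estimates $u_t$ by duality with a mollified adjoint system, and takes the
bound on $D^2u$ from a separate paper \cite{CMe}. Our aim is a short proof of
both the parabolic and the elliptic part, based only on textbook results.

The closest earlier result on the elliptic part is due to Beir\~ao da Veiga
and Crispo \cite{BC}. They obtain $W^{2,r}$ regularity when
$(2-p)C(r,\Om)<1$, where $C(r,\Om)$ is the constant in
$\|D^2v\|_r\le C\|\Delta v\|_r$ under Dirichlet conditions. This constant
depends on the domain and is not explicit, so their condition does not yield
the range of \cite{CM}. A similar perturbation of the Laplacean is used in
\cite{MRS}. For second order estimates with square integrable data see
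\cite{BV,CiM}, and for problem \eqref{PF} in exterior domains see \cite{CGM}.

The technique is suggested by the upper bound $q\le\frac{7-3p}{4-2p}$ of
\cite{CM}, once this is written as
\[
(2-p)(2q-3)\le1 .
\]
Firstly, under this condition the flow is a contraction in $L^q$. Comparing
$u$ with a rescaled copy of itself then bounds $u_t$. This works directly on
the weak solution, so the parabolic system is never regularized or
differentiated, and no adjoint problem appears. Secondly, we show that, up to
a lower order term, $C(r,\Om)$ can be replaced by any number larger than
$\sqrt{(r-1)(2r-3)}$, whatever $n$, $N$ and $\Om$ are. For $r>2$ this root is
less than $2r-3$. Hence, in the whole range, the $p$-Laplacean is a small
perturbation of the Laplacean.

Several of these ideas are borrowed. The scaling argument is that of B\'enilan
and Crandall \cite{BeC}, and the $L^2$--$L^q$ smoothing is the classical
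iteration of \cite{V} (see also \cite{CH}). The contraction estimate is a
nonlinear counterpart of \cite[Lemma 2.3]{CM}. The fixed point scheme is that
of \cite{BC}; we add a cut-off in the exponent to control the lower order
term. The identity \eqref{LP} below belongs to Littlewood--Paley theory
\cite{S}, and heat extensions were applied to second order Riesz transforms in
\cite{BM,NV}. A dimension-free weak type bound for the full Hessian is given
in \cite{BHV}. We know of no reference for Lemma \ref{CZ}, which is the main
new point.

\begin{defi}\label{def}{\rm A weak solution of \eqref{PF} is a field
$u\in C([0,T];L^2(\Om))\cap L^p(0,T;W_0^{1,p}(\Om))$ with $u(0)=u_\circ$
which satisfies \eqref{PF}$_1$ in the sense of distributions. In particular
$u_t\in L^{p'}(0,T;W^{-1,p'}(\Om))$.}
\end{defi}

For each $u_\circ\in L^2(\Om)$ there is exactly one weak solution
\cite[Ch.~2, Sec.~1]{L}. The solution of \cite[Theorem 1.1]{CM} is a weak
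solution, hence it is this one. We set
\[
\widehat q:=\begin{cases}
\dfrac{nq(p-1)}{n-q(2-p)}&\mbox{if }q<n,\\[1.5ex]
\mbox{any number in }[1,n)&\mbox{if }q=n,\\
q&\mbox{if }q>n,
\end{cases}
\qquad
\gamma(q):=\frac{n(q-2)}{q\,(2p-n(2-p))}\,.
\]

\begin{tho}\label{main}
Let $\frac{2n}{n+2}<p<2$, and let
\begin{equation}\label{range}
q\in\Big[\frac{2n}{n(p-1)+2(2-p)},\frac{7-3p}{4-2p}\Big]\ \mbox{ if }n\ge3,
\qquad q\in\Big(2,\frac{7-3p}{4-2p}\Big]\ \mbox{ if }n=2.
\end{equation}
Then, for every $\ve>0$, the weak solution of \eqref{PF} satisfies
\[
u\in L^\infty(\ve,T;W^{2,\widehat q}(\Om)),\qquad
u_t\in L^\infty(\ve,T;L^q(\Om)).
\]
More precisely, with
$S(t):=t^{-1-\gamma(q)}\|u_\circ\|_2^{1+(2-p)\gamma(q)}$,
\begin{equation}\label{est}
\|u_t(t)\|_q\le c\,S(t),\qquad
\|u(t)\|_{2,\widehat q}\le c\,S(t)^{\frac1{p-1}},
\qquad\mbox{a.e. in }(0,T),
\end{equation}
where $c$ is independent of $t$, $T$ and $u_\circ$.
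\end{tho}

\begin{coro}\label{hol}
In the setting of Theorem \ref{main}, let $k\in\{0,1\}$ be such that
$\lambda:=2-k-n/\widehat q\in(0,1)$. Then, for $x,y\in\Om$ and
$0<t_\circ\le s,t\le T$,
\[
|\nabla^ku(t,x)-\nabla^ku(s,y)|\le
c\,\big(S(t_\circ)+S(t_\circ)^{\frac1{p-1}}\big)
\big(|x-y|^\lambda+|t-s|^{\frac\lambda2}\big).
\]
\end{coro}

Theorem \ref{main} contains Theorem 1.2 ($n\ge3$) and Theorem 1.3 ($n=2$) of
\cite{CM}. Those theorems assume in addition that $p>\frac32$, and that $\Om$
is convex or $p>2-1/C(2,\Om)$. We need neither assumption. Corollary
\ref{hol} gives the H\"older bounds of \cite{CM} for the exponents
\eqref{range}. The other results of \cite{CM} are not used or reproved here,
and neither is the elliptic statement of \cite{CMe}, which has no upper bound
on $q$.

The paper is arranged as follows. Sec.~2 contains the Calder\'on--Zygmund
inequality, Sec.~3 the elliptic estimate and Sec.~4 the estimate of $u_t$.
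They are combined in Sec.~5.

\section{Notations and two auxiliary results}

We write $\|\cdot\|_r$ and $\|\cdot\|_{m,r}$ for the norms of $L^r$ and
$W^{m,r}$. Vectors and tensors carry the Euclidean norm, so that
$|D^2v|^2=\sum_{i,j}|\pa_i\pa_jv|^2$. Repeated coordinate indices are summed.
The letter $c$ stands for positive constants depending only on $\Om$, $N$, the
exponents, and parameters that have been fixed. We put
\[
\delta:=2-p\in(0,1),\quad K_r:=\sqrt{(r-1)(2r-3)},\quad
V_r:=W^{2,r}(\Om)\cap W_0^{1,r}(\Om).
\]
The assumption $p>\frac{2n}{n+2}$ means $2p-n\delta>0$, and it gives
$W_0^{1,p}(\Om)\subset L^2(\Om)$.

Condition \eqref{range} implies $q>2$ and $\delta(2q-3)\le1$. For $q<n$, its
lower bound says that $\widehat q\ge2$. For $q=n$ it suffices to treat
$\widehat q\in[2,n)$. Since $q-1<2q-3$, in all cases we have
\begin{equation}\label{small}
2\le\widehat q\le q,\qquad \delta(q-1)<1,\qquad \delta K_{\widehat q}<1 .
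\end{equation}
The upper bound on $q$ will be used only through \eqref{small}.

Besides the usual embedding and interpolation theorems and Schauder's fixed
point theorem, we use two classical facts. For $1<r<\infty$, the operator
$\Delta:V_r\to L^r(\Om)$ is an isomorphism
\cite[Theorem 9.15 and Lemma 9.17]{GT}. A locally Lipschitz function from an
interval into a reflexive Banach space is a.e.\ differentiable, and is the
integral of its derivative \cite[Appendix]{B}.

\begin{lemma}\label{CZ}
If $2\le r<\infty$ and $v\in W^{2,r}(\R^n;\R^N)$, then
$\|D^2v\|_r\le K_r\|\Delta v\|_r$.
\end{lemma}

\Pf By density we take $v\in C_0^\infty(\R^n)$. Let $\iint$ denote the
integral over $(0,\infty)\times\R^n$. Let $W=e^{t\Delta}W_\circ$, where
$W_\circ\in C_0^\infty(\R^n)$ has any number of components. Then $W$ decays
rapidly in $x$, and $\|W(t)\|_r\to0$ as $t\to\infty$. Integrating
$\frac d{dt}\|W\|_r^r$ gives
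\begin{equation}\label{LP}
\frac1r\|W_\circ\|_r^r=-\iint|W|^{r-2}W\cdot\Delta W
=\iint|W|^{r-2}\Big(|\nabla W|^2+(r-2)\big|\nabla|W|\big|^2\Big).
\end{equation}
Set $G:=e^{t\Delta}D^2v$, $h:=e^{t\Delta}\Delta v$,
$E:=\frac1r\|D^2v\|_r^r$, and define $X,Y,Z\ge0$ by
\[
X^2=\iint|G|^{r-2}\big|\nabla|G|\big|^2,\quad
Y^2=\iint|G|^{r-2}|\nabla h|^2,\quad
Z^2=\iint|G|^{r-2}|\nabla G|^2 .
\]
Apply \eqref{LP} to the pair $W=(G,\sqrt{2r-3}\,h)$. By $|W|\ge|G|$ and the
triangle inequality in $L^{r/2}$,
\begin{equation}\label{up}
Z^2+(2r-3)Y^2\le\frac1r\Big(\|D^2v\|_r^2+(2r-3)\|\Delta v\|_r^2\Big)^{r/2}.
\end{equation}
Next apply \eqref{LP} to $W=G$. Since $X\le Z$,
\begin{equation}\label{XZ}
(r-1)X^2\le E\le(r-1)Z^2 .
\end{equation}
Because $\Delta G_{ij}=\pa_i\pa_jh$ and $\pa_jG_{ij}=\pa_ih$, the middle term
of \eqref{LP} can also be integrated by parts in a second way:
\begin{align*}
E&=\iint\pa_ih\cdot\pa_j\big(|G|^{r-2}G_{ij}\big)\\
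&=\iint|G|^{r-2}\Big(|\nabla h|^2
+(r-2)\,\pa_ih\cdot\frac{G_{ij}}{|G|}\,\pa_j|G|\Big)\le Y^2+(r-2)XY,
\end{align*}
where $G/|G|:=0$ on $\{G=0\}$. Together with \eqref{XZ}, this forces $X\le Y$,
and therefore $E\le(r-1)Y^2$. Thus both $Y^2$ and $Z^2$ are at least
$E/(r-1)$, and the left-hand side of \eqref{up} is at least $2E$. This means
\[
(4^{1/r}-1)\|D^2v\|_r^2\le(2r-3)\|\Delta v\|_r^2 .
\]
By convexity $4^{-x}\le1-x$ on $[0,\frac12]$, so $4^{1/r}-1\ge\frac1{r-1}$,
and the lemma follows.\fine

The usual localization carries this constant over to $\Om$, if the partition
of unity is normalized in $\ell^r$.

\begin{lemma}\label{CZO}
Let $2\le r<\infty$ and $K>K_r$. There is a constant $c$ such that
\[
\|D^2v\|_r\le K\|\Delta v\|_r+c\,\|\nabla v\|_p\quad\mbox{ for all }v\in V_r .
\]
\end{lemma}

\Pf Define $\eta>0$ by $K_r=(1-2\eta)K$. We claim that each
$x_\circ\in\overline\Om$ is the center of a ball $B$ such that
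\begin{equation}\label{loc}
\|D^2w\|_r\le K_r\|\Delta w\|_r+\eta\|D^2w\|_r+c\|\nabla w\|_r
\end{equation}
for all $w\in V_r$ supported in $B$. For $x_\circ\in\Om$ this follows from
Lemma \ref{CZ}. For $x_\circ\in\pa\Om$, choose Cartesian coordinates in which
$x_\circ=0$ and $\Om$ is locally $\{x_n>\phi(x')\}$, with $\phi\in C^2$ and
$\nabla\phi(0)=0$. The map $x\mapsto(x',x_n-\phi(x'))$ preserves the measure.
It turns $w$ into a field $\widetilde w\in W^{2,r}(\R^n_+)$ with zero trace.
The odd extension of $\widetilde w$ lies in $W^{2,r}(\R^n)$, so Lemma
\ref{CZ} gives $\|D^2\widetilde w\|_r\le K_r\|\Delta\widetilde w\|_r$ on
$\R^n_+$. At corresponding points, as long as $|\nabla\phi|\le1$,
\[
|D^2\widetilde w-D^2w|+|\Delta\widetilde w-\Delta w|
\le c(n)|\nabla\phi|\,|D^2w|+c|\nabla w| .
\]
Hence \eqref{loc} holds if $B$ is small enough.

Cover $\overline\Om$ by finitely many such balls $B_l$. Take
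$0\le\chi_l\in C_0^\infty(B_l)$ with no common zero in $\overline\Om$, and set
$\zeta_l:=\chi_l(\sum_k\chi_k^r)^{-1/r}\in C^2(\overline\Om)$. Then
$\sum_l\|\zeta_lF\|_r^r=\|F\|_r^r$ for every field $F$. From \eqref{loc} with
$w=\zeta_lv$,
\[
(1-\eta)\|\zeta_lD^2v\|_r\le K_r\|\zeta_l\Delta v\|_r+c\|v\|_{1,r}.
\]
Taking the $\ell^r$ norm in $l$, we find
$(1-\eta)\|D^2v\|_r\le K_r\|\Delta v\|_r+c\|v\|_{1,r}$. Since
$V_r\subset W_0^{1,r}(\Om)$ is compact, Ehrling's inequality bounds the last
term by $\eta\|D^2v\|_r+c\|\nabla v\|_p$.\fine

\section{The elliptic system}

\begin{prop}\label{ell}
Let $q$ satisfy \eqref{range}, let $f\in L^q(\Om)$, and let
$u\in W_0^{1,p}(\Om)$ be a weak solution of
$-\nabla\cdot(|\nabla u|^{p-2}\nabla u)=f$. Then
$u\in W^{2,\widehat q}(\Om)$ and
\[
\|u\|_{2,\widehat q}\le c\,\|f\|_q^{\frac1{p-1}} .
\]
\end{prop}

\Pf By homogeneity it suffices to bound $\|u\|_{2,\widehat q}$ by a constant
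when $\|f\|_q\le1$. Put $r:=\widehat q$ and, by \eqref{small}, fix $K>K_r$
with $\delta K<1$. For $v\in V_r$ we have
\begin{equation}\label{rhs}
\|(1+|\nabla v|)^\delta f\|_r\le c\,(1+\|\Delta v\|_r)^\delta .
\end{equation}
Indeed, if $q>n$, then $r=q$ and $\|\nabla v\|_\infty\le c\|\Delta v\|_r$. If
$q\le n$, then $r<n$ and $\|\nabla v\|_{r^*}\le c\|\Delta v\|_r$ with
$\frac1{r^*}=\frac1r-\frac1n$. H\"older's inequality then applies, because
$\frac1q+\frac\delta{r^*}\le\frac1r$ by the definition of $\widehat q$.

\smallskip
\noindent{\it Approximating systems} - Fix $\mu\in(0,1]$, and for $v\in V_r$
set
\[
\omega(v):=(\mu+|\nabla v|^2)^{\frac12},\qquad
Q(v):=\omega(v)^{-2}\,(\nabla v\cdot\pa_j\nabla v)\,\pa_jv .
\]
For $\sigma\in[0,\delta]$ we have $\omega(v)^\sigma\le(1+|\nabla v|)^\delta$,
and the Cauchy--Schwarz inequality gives $|Q(v)|\le|D^2v|$. By the chain rule,
\begin{equation}\label{app}
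-\nabla\cdot\big(\omega(v)^{-\sigma}\nabla v\big)=f
\quad\Longleftrightarrow\quad
\Delta v=\sigma\,Q(v)-\omega(v)^\sigma f .
\end{equation}
Suppose that $v\in V_r$ solves \eqref{app}. Where $|\nabla v|\ge1$ we have
$|\nabla v|^p\le2\,\omega(v)^{-\sigma}|\nabla v|^2$. Testing with $v$
therefore gives
\[
\|\nabla v\|_p^p\le|\Om|+2\int_\Om f\cdot v\,dx\le|\Om|+c\|\nabla v\|_p .
\]
Hence $\|\nabla v\|_p\le M$, with $M$ independent of $\mu$, $\sigma$ and $f$.

\smallskip
\noindent{\it The fixed point} - We let the exponent depend on $v$:
\[
\sigma(v):=\delta\,\min\big\{1,(M+1-\|\nabla v\|_p)_+\big\}.
\]
Define $\Phi(v)\in V_r$ by
\begin{equation}\label{map}
\Delta\Phi(v)=\sigma(v)\,Q(v)-\omega(v)^{\sigma(v)}f .
\end{equation}
The set $\mathcal B:=\{v\in V_r:\|\Delta v\|_r\le R\}$ is convex, and compact
in $W^{1,r}(\Om)$. Since $\sigma(v)\|\nabla v\|_p\le M+1$, Lemma \ref{CZO} and
\eqref{rhs} give, for $v\in\mathcal B$,
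\[
\|\Delta\Phi(v)\|_r\le\delta KR+c\,(M+1)+c\,(1+R)^\delta .
\]
As $\delta K<1$ and $\delta<1$, we can fix $R$, independent of $\mu$ and $f$,
such that $\Phi(\mathcal B)\subset\mathcal B$.

The map $\Phi$ is continuous on $\mathcal B$ for the $W^{1,r}$ norm. Indeed,
let $v_k\to v$ in this norm, with $v_k\in\mathcal B$. Then
$\sigma(v_k)\to\sigma(v)$, and $D^2v_k\rightharpoonup D^2v$ in $L^r$. The
coefficients of $D^2v_k$ in $Q(v_k)$ are uniformly bounded and converge in
measure. The fields $\omega(v_k)^{\sigma(v_k)}f$ are bounded in $L^r$ and
converge in measure. Thus the right-hand side of \eqref{map} converges weakly
in $L^r$. So $\Phi(v_k)\to\Phi(v)$ weakly in $V_r$, hence strongly in
$W^{1,r}$.

By Schauder's theorem $\Phi$ has a fixed point $v^\mu\in\mathcal B$. It solves
\eqref{app} with $\sigma=\sigma(v^\mu)$. Therefore $\|\nabla v^\mu\|_p\le M$,
and this in turn gives $\sigma(v^\mu)=\delta$.

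\smallskip
\noindent{\it The limit $\mu\to0$} - Along a sequence $\mu\to0$, $v^\mu$
converges in $W^{1,r}$ to some $v\in\mathcal B$, and
$\nabla v^\mu\to\nabla v$ a.e. The fields
$\omega(v^\mu)^{-\delta}\nabla v^\mu$ are bounded in $L^{p'}$ and converge
a.e., hence weakly, to $|\nabla v|^{p-2}\nabla v$. So $v$ and $u$ solve the
same problem, and $u=v\in\mathcal B$ by strict monotonicity.\fine

\section{The estimate $u_t\in L^\infty(\ve,T;L^q(\Om))$}

If $u$ is a weak solution on $(0,T)$ and $\kappa>0$, then
\begin{equation}\label{scal}
u^\kappa(t):=\kappa^{-1/\delta}u(\kappa t)
\end{equation}
is a weak solution on $(0,T/\kappa)$. We combine this fact with the following
energy estimates, in which the norms are allowed to be infinite.

\begin{lemma}\label{en}
Let $u,v$ be weak solutions, with possibly different initial data. Let
$0\le s<t\le T$, $2\le m<\infty$, and $m^+:=\frac{n(m-\delta)}{n-p}$. Then
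\begin{equation}\label{dis}
\|u(t)\|_m^m+c\int_s^t\|u(\tau)\|_{m^+}^{m-\delta}\,d\tau\le\|u(s)\|_m^m .
\end{equation}
If $\delta(m-1)\le1$, then also
\begin{equation}\label{con}
\|u(t)-v(t)\|_m\le\|u(s)-v(s)\|_m .
\end{equation}
\end{lemma}

\Pf For $\eta>0$ and $y\in\R^N$ set
\[
g(\rho):=\Big(\frac\rho{1+\eta\rho}\Big)^{m-2},\qquad
\Psi(y):=\int_0^{|y|}g(\rho)\rho\,d\rho,\qquad
\psi(y):=\nabla\Psi(y)=g(|y|)\,y .
\]
Here $g$ is bounded and $0\le\rho g'\le(m-2)g$. So $\psi$ is $C^1$ and
Lipschitz, and the eigenvalues of the symmetric matrix $D\psi$ lie between $g$
and $(m-1)g$. For $w:=u-v$ this gives
\begin{equation}\label{psi}
\nabla w\cdot\nabla\psi(w)\ge g(|w|)|\nabla w|^2,\qquad
|\nabla\psi(w)|\le(m-1)g(|w|)|\nabla w| .
\end{equation}
Write $A(\xi):=|\xi|^{-\delta}\xi$. Testing the difference of the two systems
with $\psi(w)$, we get
\begin{equation}\label{id}
\int_\Om\Psi(w(t))+\int_s^t\!\!\int_\Om
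\big(A(\nabla u)-A(\nabla v)\big)\cdot\nabla\psi(w)=\int_\Om\Psi(w(s)).
\end{equation}
The chain rule in $t$ used here is clear for the time mollifications $w_k$ of
$w$. It passes to the limit for $0<s<t<T$, because $\pa_tw_k\to w_t$ strongly
in $L^{p'}(s,t;W^{-1,p'})$ and $\psi(w_k)\rightharpoonup\psi(w)$ in
$L^p(s,t;W_0^{1,p})$. The endpoints follow from $w\in C([0,T];L^2)$. Note that
$\Psi(y)$ increases to $|y|^m/m$ as $\eta\downarrow0$.

Take $v=0$ and $z:=|u|/(1+\eta|u|)$. By \eqref{psi}, the inequality
$|\nabla z|\le|\nabla u|$, and Sobolev's inequality,
\[
\int_\Om A(\nabla u)\cdot\nabla\psi(u)\ge\int_\Om z^{m-2}|\nabla z|^p
=c\,\big\|\nabla z^{\frac{m-\delta}p}\big\|_p^p
\ge c\,\|z\|_{m^+}^{m-\delta},
\]
with $c$ independent of $\eta$. Monotone convergence in \eqref{id} gives
\eqref{dis}.

For general $v$, consider a point where $\nabla w\ne0$. We integrate
$DA(\xi)=|\xi|^{-\delta}(I-\delta\,\xi\otimes\xi/|\xi|^2)$ along the segment
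from $\nabla v$ to $\nabla u$, which is allowed because $\delta<1$. With
$a:=\int_0^1|\nabla v+\theta\nabla w|^{-\delta}d\theta$, we obtain
\[
|A(\nabla u)-A(\nabla v)-a\nabla w|\le\delta\,a\,|\nabla w| .
\]
Hence, by \eqref{psi},
\[
\big(A(\nabla u)-A(\nabla v)\big)\cdot\nabla\psi(w)
\ge\big(1-\delta(m-1)\big)\,a\,g(|w|)|\nabla w|^2\ge0 .
\]
Where $\nabla w=0$ the left-hand side vanishes. Letting $\eta\downarrow0$ in
\eqref{id} gives \eqref{con}.\fine

\begin{lemma}\label{sm}
For $2\le m<\infty$ and $t\in(0,T]$,
$\ \|u(t)\|_m\le c\,t^{-\gamma(m)}\|u_\circ\|_2^{1+\delta\gamma(m)}$.
\end{lemma}

\Pf The case $u_\circ=0$ is trivial. No constant depends on $T$, so by
\eqref{scal} with $\kappa=\|u_\circ\|_2^\delta$ we may assume
$\|u_\circ\|_2=1$. By \eqref{dis}, each norm $\|u(t)\|_m$, $m\ge2$, is
nonincreasing in $t$. This settles the case $m=2$. A direct computation gives,
for $m\ge2$,
\[
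m^+-m=\frac{pm-n\delta}{n-p}\ge\frac{2p-n\delta}{n-p}>0,\qquad
1+m\gamma(m)=(m-\delta)\gamma(m^+).
\]
If the estimate holds for $m$, then \eqref{dis} with $s=t/2$ yields
\[
\|u(t)\|_{m^+}^{m-\delta}\le\frac ct\,\|u(t/2)\|_m^m\le c\,t^{-1-m\gamma(m)},
\]
which is the estimate for $m^+$. So it holds along the unbounded sequence
$2,\,2^+,\,(2^+)^+,\dots$ The intermediate exponents follow from H\"older's
inequality, since $\gamma(m)$ is affine in $1/m$.\fine

\begin{prop}\label{ut}
Let $q\ge2$ and $\delta(q-1)\le1$. Then $u:(0,T]\to L^q(\Om)$ is locally
Lipschitz, and
\[
\|u_t(t)\|_q\le\frac4{\delta\,t}\,\|u(t/2)\|_q\le c\,S(t)
\qquad\mbox{a.e. in }(0,T).
\]
\end{prop}

\Pf Fix $s\in(0,T)$ and put $v(\tau):=u(s+\tau)$. By Lemma \ref{sm},
$v(0)\in L^q(\Om)$. Let $\kappa\in(0,1)$ and $\tau\in(0,T-s]$, and let
$v^\kappa$ be as in \eqref{scal}. By \eqref{dis} and \eqref{con} respectively,
each of the two terms in the middle of
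\begin{align*}
\|v(\kappa\tau)-v(\tau)\|_q
&\le\|v(\kappa\tau)-v^\kappa(\tau)\|_q+\|v^\kappa(\tau)-v(\tau)\|_q\\
&\le2\,(\kappa^{-1/\delta}-1)\,\|u(s)\|_q
\end{align*}
is at most $(\kappa^{-1/\delta}-1)\|v(0)\|_q$. As $s$ is arbitrary, $u$ is
locally Lipschitz in $L^q(\Om)$, hence a.e.\ differentiable. At a point $t$ of
differentiability, take $s=\tau=t/2$, divide by $(1-\kappa)\tau$ and let
$\kappa\uparrow1$. This gives the first inequality. The second is Lemma
\ref{sm}.\fine

\section{Proof of Theorem \ref{main} and its corollary}

{\bf Proof of Theorem \ref{main}} - By \eqref{small}, Proposition \ref{ut}
applies and gives the first estimate in \eqref{est}. For a.e.\ $t$, the field
$u(t)\in W_0^{1,p}(\Om)$ is then a weak solution of
\[
-\nabla\cdot(|\nabla u(t)|^{p-2}\nabla u(t))=-u_t(t)\in L^q(\Om),
\]
and Proposition \ref{ell} gives the second estimate. Since
$u\in C([0,T];L^2(\Om))$, this second estimate extends to every $t\in(0,T]$.
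For the same reason $u$ is weakly continuous, hence measurable, with values in
$W^{2,\widehat q}(\Om)$. Finally, $S$ is bounded on $(\ve,T)$.\fine

\noindent{\bf Proof of Corollary \ref{hol}} - Let $r=\widehat q\le q$. For
$s,t\ge t_\circ$, estimates \eqref{est} give
\[
\|u(t)\|_{2,r}\le c\,S(t_\circ)^{\frac1{p-1}},\qquad
\|u(t)-u(s)\|_r\le c\,S(t_\circ)\,|t-s| .
\]
The increment in $x$ is controlled by the embedding
$W^{2,r}(\Om)\subset C^{k,\lambda}(\overline\Om)$. For the increment in $t$,
apply the Gagliardo--Nirenberg inequality
$\|\nabla^kw\|_\infty\le c\|w\|_{2,r}^{1-\lambda/2}\|w\|_r^{\lambda/2}$ to
$w=u(t)-u(s)$, and then Young's inequality.\fine

\end{document}
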